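\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\nn}{\mathbf n}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphisms whose fixed points satisfy an identity]{On pro-$p$ groups with automorphisms\\[5pt] whose fixed points satisfy an identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
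A non-trivial word is a probabilistic identity of a profinite group if it vanishes on a set of tuples of positive Haar measure. (Laws and coset identities are special cases.) Let $A$ be a finite group of coprime automorphisms of a pro-$p$ group $G$, where $p>3$, and let $w$ be a probabilistic identity of $C_G(A)$. It is proved that the finite-dimensional simple Lie algebras involved in the graded Lie algebra of $G$ have dimension bounded in terms of $p$, $|A|$, and the length of $w$. For $A=1$ this is a Lie counterpart of Jones' theorem on simple groups in a proper variety, and bounded dimension is the only restriction. The proof rests on a strengthening, for all primes, of the Wilson--Zelmanov theorem on coset identities.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite group of coprime automorphisms of a pro-$p$ group $G$. Let $D_p(G)$ be the Lie algebra associated with the Zassenhaus filtration of $G$, and $L_p(G)$ the subalgebra generated by its first component. Properties of the centralizer $C_G(A)$ are usually carried over to $G$ by way of these algebras, and the argument usually starts from the following combination of theorems of Wilson and Zelmanov, Bahturin and Zaicev, and Linchenko.

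\begin{theorem}[{\cite{wi-ze,bah-zai,lin}}]\label{t-old}
If $C_G(A)$ satisfies a coset identity, then $L_p(G)$ satisfies a polynomial identity.
\end{theorem}

Here a \textit{coset identity} is a non-trivial word $w(x_1,\dots,x_d)$ that vanishes on a product of $d$ cosets of an open subgroup. By the Baire Category Theorem, every profinite group without non-abelian free abstract subgroups has one. More generally, a non-trivial word $w$ is a \textit{probabilistic identity} if its set of zeros has positive Haar measure. Theorem~\ref{t-old} opens the way to Zelmanov's nilpotency theorem \cite{ze17}. Khukhro and Shumyatsky \cite{khu-shu} took this route in proving that a profinite group is finite-by-(locally nilpotent) if it admits a coprime elementary abelian group of automorphisms of order $q^2$ whose non-trivial elements have only fixed points with countable Engel sinks. Recent applications of the same kind are \cite{khu-shu26,mac-shu}.

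Behind these results is the general question of what an identity does to a pro-$p$ group. Shalev \cite{sha} conjectured that a finitely generated pro-$p$ group with a probabilistic identity satisfies a law (see also \cite{lar-shu16}), and de Cornulier and Mann \cite{cor-man} asked whether a residually finite group with a law must be amenable. For finite groups the study of laws begins with the simple groups. Jones \cite{jon} showed that a law can hold in only finitely many non-abelian finite simple groups, and Larsen and Shalev \cite{lar-shu18} extended this to probabilistic identities. For a pro-$p$ group the corresponding simple objects are modular Lie algebras.

\begin{definition*}
Let $A$ act by automorphisms on Lie algebras $L$ and $M$ of characteristic~$p$. A \textit{multilinear $A$-identity} of $L$ is a Lie polynomial over $\F_p$ in symbols $x_j^a$, $a\in A$, that is linear in each variable $x_j$ and vanishes on $L$. We say that $M$ is \textit{involved} in $L$ if every multilinear $A$-identity of $L$ holds in $M$.
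\end{definition*}

For example, every $A$-invariant section of $L\otimes R$, where $R$ is a commutative algebra, is involved in $L$. Simple algebras can be involved even in the Lie algebra of a group of finite exponent, which is locally nilpotent. This phenomenon goes back to Razmyslov's insoluble Engel algebras and Burnside groups \cite{raz}.

An analogue of Jones' theorem cannot be deduced from Theorem~\ref{t-old}. The Zassenhaus algebras $W(1;n)$ are simple for $p>2$ and have dimension $p^n$, yet they satisfy a common polynomial identity, and even a common linearized Engel identity (Remark~\ref{r-engel}). We prove that the analogue is nevertheless true, and that it is enough to impose the identity on the fixed points of automorphisms. Throughout, $k$ denotes the algebraic closure of $\F_p$.

\begin{theorem}\label{t-main}
Let $p>3$, and let $A$ be a finite group of coprime automorphisms of a pro-$p$ group $G$. Suppose that a word of length $\ell$ is a probabilistic identity of $C_G(A)$. Let $M$ be a finite direct sum of finite-dimensional simple Lie algebras over $k$ on which $A$ acts by automorphisms. If $M$ is involved in $D_p(G)$, then the dimension of each simple summand of $M$ is bounded in terms of $p$, $\ell$, and $|A|$.
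\end{theorem}

In particular, the bound applies to every finite-dimensional simple quotient of an $A$-invariant subalgebra of $D_p(G)\otimes k$, as one sees by intersecting the images of the kernel under $A$. The theorem is also a criterion for freeness: if such summands have unbounded dimensions, then almost every finite tuple of elements of $C_G(A)$ freely generates a free abstract subgroup. For $A=1$ there is a converse.

\begin{theorem}\label{t-iff}
Let $p>3$. The following conditions on a set $\mathscr S$ of finite-dimensional simple Lie algebras over $k$ are equivalent.
\begin{itemize}
\item[\rm (a)] The algebras in $\mathscr S$ have bounded dimensions.
\item[\rm (b)] They are all involved in $D_p(G)$ for some pro-$p$ group $G$ of finite exponent.
\item[\rm (c)] They are all involved in $D_p(G)$ for some pro-$p$ group $G$ with a probabilistic identity.
\end{itemize}
\end{theorem}

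The restriction $p>3$ comes from the classification of simple modular Lie algebras. The main step holds for every prime and does not use the classification. It says that the identity in the Wilson--Zelmanov theorem \cite[Theorem~1]{wi-ze} can be chosen to fail in the Witt algebra $\W$ defined in Section~\ref{s-witt}, whose multilinear identities are precisely those common to all the $W(1;n)$. For a subgroup $C$ of a pro-$p$ group $G$ with Zassenhaus filtration $(G_i)$, put
$$
D_{\geq c}(C)=\bigoplus_{i\geq c}(C\cap G_i)G_{i+1}/G_{i+1}\leq D_p(G).
$$

\begin{theorem}\label{t-id}
For every prime $p$ and every non-trivial word $w$ there is a multilinear Lie polynomial $f$ over $\F_p$, of degree bounded in terms of $p$ and the length of $w$, with the following properties.
\begin{itemize}
\item[\rm (a)] It is not an identity of $\W$.
\item[\rm (b)] If $w$ is a probabilistic identity of a subgroup $C$ of a pro-$p$ group $G$, then $f$ is an identity of $D_{\geq c}(C)$ for some $c$.
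\end{itemize}
\end{theorem}

We stress that these are theorems about the Lie algebra of the group. They identify its simple constituents, but they do not settle Shalev's conjecture or the question of de Cornulier and Mann.

The polynomial $f$ comes from a multilinear part of the Magnus expansion of $w$. This source of Lie identities, and the accompanying use of commuting variables with zero squares, are due to Wall, Vaughan-Lee, and Zelmanov; see \cite{wall,vau,ze17}. Peng and Yang \cite{pen-yan} recently evaluated a norm identity on simple Lie algebras in the same way, in their proof that periodic profinite groups have finite exponent. Our main point is to show that for an arbitrary word some multilinear part survives in $\W$. For this we attach a sequence of finite $p$-groups to $\W$ and prove that the wreath product of each of them with $C_p$ is a section of a later one. Theorem~\ref{t-id} then follows by averaging. Next we show that in an algebra of Cartan type with a large height the fixed points of $A$ violate $f$. Finally, the remaining parameters in the classification are bounded by the Bahturin--Zaicev--Linchenko theorem.

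\section{Preliminaries}

This section fixes the notation and collects the facts about groups and Lie identities that we need.

Subgroups of profinite groups are closed unless they are called abstract, and automorphisms are continuous. A finite group of automorphisms of a pro-$p$ group is \textit{coprime} if its order is not divisible by $p$. We abbreviate ``bounded above in terms of $a,b,\dots$ only'' to ``$(a,b,\dots)$-bounded''. Adjoint operators act on the right, so that $y\ad x=[y,x]$.

The Zassenhaus filtration of a pro-$p$ group $G$ consists of the subgroups $G_i$ generated by all $\gamma_j(G)^{p^s}$ with $jp^s\geq i$. Commutation in $G$ makes $D_p(G)=\bigoplus_iG_i/G_{i+1}$ a Lie algebra over $\F_p$. Every open subgroup of $G$ contains some $G_c$. Fixed points of coprime automorphisms in a quotient lift to fixed points in the group \cite[Proposition~2.3.16]{rib-zal}, which gives the following.

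\begin{lemma}\label{l-cover}
If $A$ is a finite group of coprime automorphisms of $G$, then $D_{\geq c}(C_G(A))$ is the set of all fixed points of $A$ in $\bigoplus_{i\geq c}G_i/G_{i+1}$.
\end{lemma}

\begin{theorem}[{Jennings; see \cite[Ch.~11, 12]{anal}}]\label{t-jen}
Let $G$ be a finite $p$-group, and $\Delta$ the augmentation ideal of $\F_pG$. Then $G_i=\{g\mid g-1\in\Delta^i\}$, and the maps $gG_{i+1}\mapsto (g-1)+\Delta^{i+1}$ embed $D_p(G)$ in the Lie algebra of $\gr \F_pG=\bigoplus_i\Delta^i/\Delta^{i+1}$.
\end{theorem}

\begin{theorem}[{\cite{bah-zai,lin}}]\label{t-bz}
Let a finite group $A$ act by automorphisms on a Lie algebra $L$ over a field whose characteristic does not divide $|A|$. If $C_L(A)$ satisfies a non-zero polynomial identity, then so does $L$.
\end{theorem}

\begin{lemma}\label{l-tri}
The Lie algebra of strictly upper triangular matrices of size $D+1$ satisfies no non-zero multilinear identity of degree $D$.
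\end{lemma}

\begin{proof}
Expand the identity as an associative polynomial and choose a monomial occurring in it. Substitute the matrix units $E_{12},E_{23},\dots,E_{D,D+1}$ for the variables in the order in which they appear in this monomial. All the other monomials vanish.
\end{proof}

Let $v$ be a group word in finitely many letters $y_j$. Substituting $1+z_j$ for $y_j$, we obtain a power series over $\F_p$ in non-commuting variables $z_j$, the Magnus expansion of $v$. For a set $S$ of indices, let $v_S$ be the sum of the terms in which each $z_j$ with $j\in S$ occurs exactly once and no other variable occurs. Thus $v_\varnothing=1$, and $v_S$ does not change when the letters with indices outside $S$ are deleted from $v$. If the $\eta_j$ are central elements with zero squares in an associative algebra of characteristic $p$, and the $Z_j$ are arbitrary elements, then
\begin{equation}\label{e-mag}
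v(1+\eta_jZ_j)=\sum_S\eta_S\,v_S(Z_j),\qquad\text{where}\quad \eta_S=\prod_{j\in S}\eta_j.
\end{equation}

Given a word $w(x_1,\dots,x_d)$ and a map $\mu\colon\{1,\dots,r\}\to\{1,\dots,d\}$, replace each $x_i$ with the product of the $y_j$ such that $\mu(j)=i$, taken in the order of increasing $j$. If $v$ is the resulting word, we put $w_\mu=v_{\{1,\dots,r\}}$. To a multilinear associative polynomial $u(z_1,\dots,z_r)$ we attach the multilinear Lie polynomial
$$
\widehat u(x_0,\dots,x_r)=x_0\,u(\ad x_1,\dots,\ad x_r).
$$

Put $P_1=C_p$ and $P_{i+1}=P_i\wr C_p$, so that $P_i$ is a Sylow $p$-subgroup of the symmetric group of degree $p^i$. It is well known that these groups have no common law (see \cite{abe}). We include a proof that gives a bound.

\begin{lemma}\label{l-law}
A non-trivial reduced word $w$ of length $\ell$ is not a law of $P_\ell$.
\end{lemma}

\begin{proof}
Regard $w$ as a reduced closed path in a bouquet of circles $X_0$. Suppose that we have a tower $X_i\to\dots\to X_0$ of connected regular covers of degree $p$, and a closed lift of $w$ to $X_i$ passing through at least $i+1$ vertices. The image $Y$ of this lift is not a tree. Hence there is a connected regular cover $X_{i+1}\to X_i$ of degree $p$ in which the preimage of $Y$ is connected. A lift of the path to $X_{i+1}$ passes through more vertices than $Y$ has, since otherwise its image would be a component of this preimage mapping isomorphically onto $Y$.

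A closed path of length $\ell$ has at most $\ell$ vertices, so for some $i\leq\ell$ the lift is not closed. The free group acts on the $p^i$ vertices of $X_i$ through a $p$-group, because a vertex stabilizer is subnormal of index $p^i$. Since $w$ acts non-trivially, it is not a law of $P_i\leq P_\ell$.
\end{proof}

\section{The Witt algebra}\label{s-witt}

Here $p$ is an arbitrary prime. We show that every non-trivial word has a multilinear part that does not vanish on the adjoint operators of the Witt algebra.

Let $F=\F_p(\lambda_0,\lambda_1,\dots)$ be a field of rational functions. By the \textit{Witt algebra} $\W$ we mean the Lie algebra over $F$ with basis $e_\alpha$, $\alpha\in F$, and product
$$
[e_\alpha,e_\beta]=(\beta-\alpha)e_{\alpha+\beta}.
$$
Let $\OO(1;n)$ be the algebra over $k$ with basis $x^{(i)}$, $0\leq i<p^n$, and product $x^{(i)}x^{(j)}=\binom{i+j}{i}x^{(i+j)}$. It has the derivation $\partial\colon x^{(i)}\mapsto x^{(i-1)}$, where a divided power with negative exponent is zero. We also write $u'$ for $\partial u$. The Zassenhaus algebra is $W(1;n)=\OO(1;n)\partial$, with $[u\partial,v\partial]=(uv'-u'v)\partial$. The next lemma is the classical description of identities of vector fields on a line by polynomials (see \cite{raz}).

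\begin{lemma}\label{l-symb}
Let $f$ be a multilinear Lie polynomial over $\F_p$ of degree $D$.
\begin{itemize}
\item[\rm (a)] If $f$ vanishes on one tuple $(e_{\lambda_{i_1}},\dots,e_{\lambda_{i_D}})$ with distinct indices, then $f$ is an identity of $\W$ and of every $W(1;n)$.
\item[\rm (b)] Otherwise there are integers $b_j\geq0$ with $b_1+\dots+b_D=D-1$ such that $f(x^{(b_1)}\partial,\dots,x^{(b_D)}\partial)$ is a non-zero scalar multiple of $\partial$ whenever $p^n\geq D$.
\end{itemize}
\end{lemma}

\begin{proof}
For a multilinear commutator $u$, let $t_u$ be the sum of commuting indeterminates $t_j$ over the variables $x_j$ occurring in $u$. Put $P_{x_j}=1$ and $P_{[u,v]}=(t_v-t_u)P_uP_v$. By linearity we obtain a homogeneous polynomial $P_f\in\F_p[t_1,\dots,t_D]$ of degree $D-1$. Induction on the weight of a commutator gives
\begin{align*}
f(e_{\alpha_1},\dots,e_{\alpha_D})&=P_f(\alpha_1,\dots,\alpha_D)\,e_{\alpha_1+\dots+\alpha_D},\\
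f(u_1\partial,\dots,u_D\partial)&=\big(P_f(\partial_1,\dots,\partial_D)\,u_1\cdots u_D\big)\,\partial,
\end{align*}
where $\partial_j$ differentiates the factor $u_j$ only. In case (a) we have $P_f=0$ by the algebraic independence of the $\lambda_i$. In case (b), let $t_1^{b_1}\cdots t_D^{b_D}$ occur in $P_f$ with coefficient $c\ne0$. Every other monomial of $P_f$ annihilates $x^{(b_1)}\cdots x^{(b_D)}$, so the value in question is $c\partial$.
\end{proof}

Put $T_\alpha=\ad e_\alpha$. Let $E_n$ be the commutative $F$-algebra generated by $\e_1,\dots,\e_n$ subject to $\e_j^2=0$. We denote by $\Gamma_n$ the group of units of $E_n\otimes_F\End\W$ generated by the elements
$$
g_j=1+\e_jT_{\lambda_j},\qquad j=1,\dots,n,
$$
each of which has order $p$. By \eqref{e-mag}, for any word $v$,
\begin{equation}\label{e-rel}
v(g_1,\dots,g_n)=1\quad\Longleftrightarrow\quad v_S(T_{\lambda_j})=0\ \text{ for all }S\ne\varnothing.
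\end{equation}

\begin{lemma}\label{l-spec}
Let $\eta_1,\dots,\eta_n$ be elements with zero squares in a commutative $F$-algebra $R$, and let $\alpha_1,\dots,\alpha_n\in F$. Then $g_j\mapsto1+\eta_jT_{\alpha_j}$ extends to a homomorphism from $\Gamma_n$ to the group of units of $R\otimes_F\End\W$.
\end{lemma}

\begin{proof}
Suppose that $v(g_1,\dots,g_n)=1$ and $S\ne\varnothing$. By \eqref{e-rel} the operator $v_S(T_{\lambda_j})$ annihilates $e_{\lambda_0}$. Hence $\widehat{v_S}$ is an identity of $\W$ by Lemma~\ref{l-symb}(a), and so $v_S(T_{\alpha_j})=0$. Now apply \eqref{e-mag}.
\end{proof}

The following proposition is the key to the paper.

\begin{proposition}\label{pr-wr}
The wreath product $\Gamma_n\wr C_p$ is a section of $\Gamma_{n+p^n-1}$.
\end{proposition}

\begin{proof}
Put $N=p^n-1$, and let $R$ be obtained from $E_n$ by adjoining commuting variables $\delta_1,\dots,\delta_N$ with zero squares. The algebra $R\otimes\End\W$ acts faithfully on $R\otimes\W$. Consider its element
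$$
t=(1+\delta_1T_0)\cdots(1+\delta_NT_0).
$$
We have
$$
e_\alpha t=\chi(\alpha)e_\alpha,\qquad\text{where}\quad\chi(\alpha)=(1-\alpha\delta_1)\cdots(1-\alpha\delta_N).
$$
Since $\delta_i^2=0$, the function $\chi$ satisfies $\chi(\alpha+\beta)=\chi(\alpha)\chi(\beta)$. It follows that $t$ has order $p$ and that $t^{-1}T_\beta t=\chi(\beta)T_\beta$ for every $\beta\in F$.

The coefficient of $\delta_1\cdots\delta_i$ in $\chi(\alpha)$ is $(-\alpha)^i$ for $i=0,\dots,N$. Therefore, by the Vandermonde determinant,
\begin{equation}\label{e-ind}
\text{the }p^n\text{ elements }\chi(\alpha),\ \ \alpha\in\F_p\lambda_1+\dots+\F_p\lambda_n,\ \text{ are linearly independent over }F.
\end{equation}

Let $B$ be the group generated by the elements
$$
b_{j,h}=t^{-h}g_jt^{h}=1+\e_j\chi(h\lambda_j)T_{\lambda_j},\qquad j=1,\dots,n,\quad h\in\F_p.
$$
We claim that there is a homomorphism of $B$ onto the direct product of $p$ copies of $\Gamma_n$, indexed by $\F_p$, which sends $b_{j,h}$ to the element $g_j$ of the $h$-th copy.

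Let $v$ be a word in letters $y_{j,h}$ such that $v(b_{j,h})=1$. We expand this equation by \eqref{e-mag} with $\eta_{j,h}=\e_j\chi(h\lambda_j)$. For a set $U$ of pairs $(j,h)$, the product $\eta_U$ is zero unless $U$ is the graph $U(\theta)$ of a function $\theta\colon S\to\F_p$, where $S\subseteq\{1,\dots,n\}$. For non-empty $S$ the coefficient of $\e_S$ therefore gives
$$
\sum_{\theta\colon S\to\F_p}\chi\Big(\sum_{j\in S}\theta(j)\lambda_j\Big)\,v_{U(\theta)}(T_{\lambda_j})=0.
$$
By \eqref{e-ind}, each operator $v_{U(\theta)}(T_{\lambda_j})$ is zero. Fix $h$, and let $v^{h}$ be the word obtained from $v$ by deleting the letters $y_{j,h'}$ with $h'\ne h$. Taking for $\theta$ the constant function $h$, we find that $(v^h)_S(T_{\lambda_j})=0$ for all non-empty $S$. By \eqref{e-rel} this means that $v^h(g_1,\dots,g_n)=1$. This holds for every $h$, which proves the claim.

Conjugation by $t$ sends $b_{j,h}$ to $b_{j,h+1}$. Moreover, $B\cap\langle t\rangle=1$, as is seen by setting all the $\e_j$ equal to zero. Thus $B\langle t\rangle$ maps onto $\Gamma_n\wr C_p$. Finally, $B\langle t\rangle$ lies in the group generated by the $g_j$ and the $1+\delta_iT_0$, which is a homomorphic image of $\Gamma_{n+N}$ by Lemma~\ref{l-spec}.
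\end{proof}

Define $\tau(1)=1$ and $\tau(i+1)=\tau(i)+p^{\tau(i)}-1$.

\begin{proposition}\label{pr-surv}
Let $w(x_1,\dots,x_d)$ be a non-trivial reduced word of length $\ell$. There is a map $\mu\colon\{1,\dots,r\}\to\{1,\dots,d\}$ with $1\leq r\leq\tau(\ell)$ such that $\widehat{w_\mu}$ is not an identity of~$\W$.
\end{proposition}

\begin{proof}
Since $\Gamma_1\cong C_p$, Proposition~\ref{pr-wr} shows by induction that $P_\ell$ is a section of $\Gamma_n$ for $n=\tau(\ell)$. By Lemma~\ref{l-law} there are $u_1,\dots,u_d\in\Gamma_n$ with $w(u_1,\dots,u_d)\ne1$.

Write each $u_i$ as a product of the generators, without inverses, and number all the factors consecutively. Let the $j$-th factor be $g_{\nu(j)}$. Let $v$ be the word obtained from $w$ by substituting these products, with a separate letter $y_j$ for the $j$-th factor. By \eqref{e-mag} there is a non-empty set $S$ such that
$$
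\Big(\prod_{j\in S}\e_{\nu(j)}\Big)\,v_S(T_{\lambda_{\nu(j)}})\ne0.
$$
Then $\nu$ is injective on $S$, so that $|S|\leq n$, and $\widehat{v_S}$ is not an identity of $\W$. After renumbering $S$ in increasing order we have $v_S=w_\mu$, where $\mu(j)$ is the index $i$ of the element $u_i$ to which the $j$-th factor belongs.
\end{proof}

\section{Pro-$p$ groups}

In this section we prove Theorem~\ref{t-id}. The prime $p$ is still arbitrary. Fix a non-trivial word $w(x_1,\dots,x_d)$, choose $\mu$ and $r$ by Proposition~\ref{pr-surv}, and put $f=\widehat{w_\mu}$. This polynomial has degree $r+1\leq\tau(\ell)+1$ and satisfies part (a) of the theorem.

Given $h_1,\dots,h_r\in G$ and $S\subseteq\{1,\dots,r\}$, let $h_S\in G^d$ be the tuple whose $i$-th entry is the product, in increasing order, of the $h_j$ with $j\in S$ and $\mu(j)=i$. Tuples are multiplied coordinatewise.

\begin{lemma}\label{l-cube}
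Let $G$ be a pro-$p$ group. For $j=0,\dots,r$, let $h_j\in G_{n_j}$ have image $\bar h_j$ in $G_{n_j}/G_{n_j+1}$. Suppose that there is $g\in G^d$ such that $w(gh_S)=1$ for every $S\subseteq\{1,\dots,r\}$. Then $f(\bar h_0,\dots,\bar h_r)=0$.
\end{lemma}

\begin{proof}
The terms of the filtration are closed and map onto the corresponding terms in the finite quotients. So we can assume that $G$ is finite.

Consider the Magnus expansion of $w(gh_{\{1,\dots,r\}})$, treating the $g_i=1+s_i$ and the $h_j=1+z_j$ as independent letters. The alternating sum
\begin{equation}\label{e-alt}
\sum_S(-1)^{r-|S|}w(gh_S)
\end{equation}
consists of exactly those terms of this expansion that contain every $z_j$. It is therefore the sum of $w_\mu(z_1,\dots,z_r)$ and of terms that contain every $z_j$ and at least one further occurrence of a variable.

Now let $G$ act on $\F_pG$ by conjugation, and write $c_h$ for the operator induced by $h$. If $h\in G_n$ and $y\in\Delta^i$, then
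$$
y(c_h-1)=h^{-1}\big(y(h-1)-(h-1)y\big).
$$
By Theorem~\ref{t-jen}, the operator $c_h-1$ thus maps $\Delta^i$ into $\Delta^{i+n}$ and induces $\ad\bar h$ on $\gr\F_pG$. We substitute $c_{g_i}-1$ for $s_i$ and $c_{h_j}-1$ for $z_j$; only finitely many terms survive, since $\Delta$ is nilpotent. By hypothesis, \eqref{e-alt} becomes zero. Every term other than $w_\mu$ raises the filtration by more than $n_1+\dots+n_r$. Hence $w_\mu(\ad\bar h_1,\dots,\ad\bar h_r)=0$ on $\gr\F_pG$, and it remains to apply this operator to $\bar h_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-id}]
It remains to prove part (b). The set $Z$ of zeros of $w$ in $C^d$ is closed and has positive Haar measure $m(Z)$. By the regularity of $m$ and the compactness of $Z$, there is an open normal subgroup $U$ of $G$ such that
$$
(1-2^{-r})\,m\big(Z\,(U\cap C)^d\big)<m(Z).
$$
Hence $Z$ has density greater than $1-2^{-r}$ in some coset $Y$ of $(U\cap C)^d$. Choose $c$ with $G_c\leq U$.

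Let $h_j\in C\cap G_{n_j}$, where $n_j\geq c$ for $j=0,\dots,r$. Right multiplication by each of the $2^r$ tuples $h_S$ preserves $Y$ and the measure. For each $S$, therefore, the set of $g\in Y$ with $gh_S\notin Z$ has density less than $2^{-r}$ in $Y$. So some $g$ satisfies $w(gh_S)=1$ for all $S$, and Lemma~\ref{l-cube} gives $f(\bar h_0,\dots,\bar h_r)=0$. Since $f$ is multilinear, it vanishes on $D_{\geq c}(C)$.
\end{proof}

\section{Graded algebras of Cartan type}

From now on $p>3$. We show here that an identity failing in $\W$ bounds the heights of a graded algebra of Cartan type, even when it is imposed only on the fixed points of a group of coprime automorphisms.

We follow the notation of \cite[Ch.~4]{str}. For $\nn=(n_1,\dots,n_m)$, the algebra $\OO=\OO(m;\nn)$ over $k$ is spanned by the divided power monomials $x^{(\alpha)}=x_1^{(\alpha_1)}\cdots x_m^{(\alpha_m)}$ with $\alpha_l<p^{n_l}$. We call $\alpha_1+\dots+\alpha_m$ the \textit{total degree} of such a monomial. As an algebra, $\OO$ is freely generated by the elements $x_l^{(p^i)}$, $i<n_l$, subject to commutativity and the vanishing of their $p$-th powers.

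The Lie algebra of vector fields $\mathsf W(m;\nn)=\bigoplus_l\OO\partial_l$ has subalgebras $\mathsf S(m;\nn)$, $\mathsf H(m;\nn)$, and $\mathsf K(m;\nn)$, defined by the standard volume, symplectic, and contact forms $\omega$. For each $\mathsf X\in\{\mathsf W,\mathsf S,\mathsf H,\mathsf K\}$ the second derived algebra $\mathsf X(m;\nn)^{(2)}$ is simple. It is graded by giving all the $x_l$ degree $1$, except that $x_m$ has degree $2$ in type $\mathsf K$. Its component of degree zero is $\mathfrak{gl}_m$, $\mathfrak{sl}_m$, $\mathfrak{sp}_m$, or $\mathfrak{csp}_{m-1}$, respectively.

In types $\mathsf H$ and $\mathsf K$, each $u\in\OO$ generates a vector field $D(u)$. The map $D$ is a differential operator of first order whose coefficients have total degree at most $1$. It is a homomorphism for the Poisson bracket $\{\,,\}$ in type $\mathsf H$, and for the contact bracket in type $\mathsf K$. The contact bracket coincides with the Poisson bracket on functions independent of $x_m$, and equals $2(uv'-u'v)$ on functions $u,v$ of $x_m$ alone.

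\begin{theorem}[{\cite{wil71,wil75}; see \cite[Ch.~7]{str}}]\label{t-aut}
Every automorphism of $\mathsf X(m;\nn)^{(2)}$ is induced by a unique automorphism of $\OO$ that respects divided powers and multiplies $\omega$ by a scalar (in types $\mathsf S$ and $\mathsf H$) or by a unit (in type $\mathsf K$).
\end{theorem}

By uniqueness, an automorphism preserving the grading is induced by one that preserves the grading of $\OO$. Such an automorphism acts linearly on $V=kx_1+\dots+kx_m$ and multiplies $\omega$ by a scalar $c$. This is clear except in type $\mathsf K$. There $\omega=dx_m+\vartheta$, where $\vartheta$ is half the contraction of the symplectic form $d\vartheta$ with the Euler field of $V_0=kx_1+\dots+kx_{m-1}$. The space $V_0$ is invariant, and $x_m$ is sent to $cx_m+q$ with $q$ quadratic. The form $d\vartheta=d\omega$ is multiplied by $c$, hence so is $\vartheta$, and then $dq=0$ and $q=0$.

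In types $\mathsf H$ and $\mathsf K$, if such an automorphism is written as $u\mapsto u^a$, then
\begin{equation}\label{e-mult}
D(u)^a=c^{-1}D(u^a)\qquad\text{and}\qquad\{\xi^a,\eta^a\}=c\,\{\xi,\eta\}
\end{equation}
for $\xi,\eta$ in $V$ (in type $\mathsf H$) or in $V_0$ (in type $\mathsf K$).

For the rest of the section, $A$ is a finite $p'$-group acting on $L=\mathsf X(m;\nn)^{(2)}$ by automorphisms that preserve the grading. Put $n=\max_l n_l$, and let $U$ be the span of the $x_l$ with $n_l=n$. This subspace is $A$-invariant, since it consists of those $\xi\in V$ for which $\xi^{(p^{n-1})}\in\OO$. For $\xi\in U$ and $u\in\OO(1;n)$, the element $u(\xi)\in\OO$ is defined by substituting $\xi^{(i)}$ for $x^{(i)}$.

\begin{lemma}\label{l-emb}
There are a non-zero $\xi\in U$ and an embedding $\iota\colon W(1;n)\to L$ with the following properties.
\begin{itemize}
\item[\rm (a)] We have $\iota(u\partial)=u(\xi)Y+u'(\xi)Z$ for fixed vector fields $Y,Z$ whose coefficients have total degree at most $2$.
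\item[\rm (b)] Let $B$ be the stabilizer of the line $k\xi$ in $A$. If $i\equiv1\pmod{|A|}$, then $\iota(x^{(i)}\partial)$ is fixed by $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose any non-zero $\xi\in U$; in type $\mathsf K$, choose it so that either $\xi\in V_0$ or $\xi=x_m$. Let $B$ act on $k\xi$ by the character $\chi$. By Maschke's theorem, $V=k\xi\oplus V_1$ with $V_1$ invariant under $B$. Let $\partial_\xi$ be the constant vector field that annihilates $V_1$ and sends $\xi$ to $1$.

In type $\mathsf W$ we put $\iota(u\partial)=u(\xi)\partial_\xi$.

In type $\mathsf S$ write $V_1=V_2\oplus V_3$, where both summands are $B$-invariant and $V_2$ is irreducible. The dimension of $V_2$ divides $|B|$ and so is not divisible by $p$. Let $E$ be the linear vector field that acts as the scalar $1/\dim V_2$ on $V_2$ and annihilates $k\xi\oplus V_3$. It is fixed by $B$, commutes with $\partial_\xi$, and has divergence $1$. We put $\iota(u\partial)=u(\xi)\partial_\xi-u'(\xi)E$. This field has divergence zero, and $\iota$ is a homomorphism because $(uv'-u'v)'=uv''-u''v$.

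In type $\mathsf H$, and in type $\mathsf K$ with $\xi\in V_0$, let $k\eta$ be a $B$-invariant complement to the hyperplane orthogonal to $\xi$ in $V$ or $V_0$, respectively. We normalize $\eta$ by $\{\xi,\eta\}=-1$. Then $\{u(\xi)\eta,v(\xi)\eta\}=(uv'-u'v)(\xi)\,\eta$, and we put $\iota(u\partial)=D(u(\xi)\eta)$.

In type $\mathsf K$ with $\xi=x_m$ we put $\iota(u\partial)=\frac12D(u(x_m))$.

In every case $\iota$ is a non-zero homomorphism into $\mathsf X(m;\nn)$ satisfying (a). Since $W(1;n)$ is simple, $\iota$ is injective and its image lies in $L$. The group $B$ acts on $\iota(x^{(i)}\partial)$ by the character $\chi^{i-1}$. This is immediate in the first two cases and follows from \eqref{e-mult} in the last two. Hence (b) holds.
\end{proof}

\begin{proposition}\label{pr-height}
Let $f$ be a multilinear Lie polynomial over $\F_p$ of degree $D$ that is not an identity of $\W$. If $f$ is an identity of $C_L(A)$, then $n$ is $(m,D,|A|)$-bounded.
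\end{proposition}

The idea of the proof is to average suitable elements of $\iota(W(1;n))$ over $A$. High divided powers behave like constants under a bounded number of differentiations, and they serve as labels that keep the resulting terms apart.

\begin{proof}
Put $e=|A|$, $s=3D$, and $g=\varphi(e)(s+m+1)$, where $\varphi$ is Euler's function. Let $I=\{g,2g,\dots,2eDg\}$, so that $p^i\equiv1\pmod e$ for $i\in I$. We assume that $n>2eDg$ and show that $f$ does not vanish on $C_L(A)$.

Take $b_1,\dots,b_D$ from Lemma~\ref{l-symb}(b), and $\xi$, $\iota$, $B$ from Lemma~\ref{l-emb}. Choose disjoint sets $I_1,\dots,I_D\subseteq I$ with $e\leq|I_j|<2e$ and $|I_j|\equiv1-b_j\pmod e$. Put $h_j=\sum_{i\in I_j}p^i$. Then $h_j+b_j\equiv1\pmod e$ and $h_j+b_j<p^n$. Let $T$ be a right transversal of $B$ in $A$ containing $1$. By Lemma~\ref{l-emb}(b), the elements
$$
y_j=\sum_{a\in T}\iota(x^{(h_j+b_j)}\partial)^a,\qquad j=1,\dots,D,
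$$
lie in $C_L(A)$. We claim that $f(y_1,\dots,y_D)\ne0$.

Let $\pi$ be the quotient map of $\OO$ that annihilates the generators $x_l^{(p^i)}$ with $i\geq s$ and $i\notin I$. Its image is $\OO'\otimes\OO''$, where $\OO'$ is generated by the $x_l^{(p^i)}$ with $i<s$, and $\OO''$ by those with $i\in I$. We apply $\pi$ to vector fields coefficientwise. For $\zeta=\sum c_lx_l\in U$ and $i\in I$, put $\zeta^{[i]}=\sum c_l^{p^i}x_l^{(p^i)}$. Then
\begin{equation}\label{e-pi1}
\pi(\zeta^{(p^i)})=\zeta^{[i]}\qquad\text{and}\qquad\pi(\zeta^{(p^{i-1})})=0.
\end{equation}
Indeed, a monomial of total degree $p^{i'}$ has an exponent between $p^{i'-m}$ and $p^{i'}$. So unless it is some $x_l^{(p^i)}$, a monomial of total degree $p^i$ or $p^{i-1}$ is divisible by a generator $x_l^{(p^t)}$ with $i-m-1\leq t\leq i-1$. By the choice of $g$, all these generators are annihilated by $\pi$.

It follows that
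\begin{equation}\label{e-pi2}
\pi(\zeta^{(h_j+r)})=\pi(\zeta^{(r)})\prod_{i\in I_j}\zeta^{[i]}\qquad\text{whenever}\quad|r|<p^s.
\end{equation}
For $r\geq0$ this holds because $\zeta^{(h_j+r)}=\zeta^{(r)}\prod_{i\in I_j}\zeta^{(p^i)}$. For $r<0$ the right-hand side is zero. In that case the number $h_j+r$ has digit $p-1$ in position $i-1$ of its base $p$ expansion, where $i=\min I_j$. Hence $\zeta^{(h_j+r)}$ is divisible by $\zeta^{(p^{i-1})}$, and the left-hand side is also zero by \eqref{e-pi1}.

Fix $\mathbf a=(a_1,\dots,a_D)\in T^D$. By Lemma~\ref{l-emb}(a) and the Leibniz rule, there are vector fields $Q_{\mathbf a,\mathbf r}$ such that, for all $u_j\in\OO(1;n)$,
\begin{equation}\label{e-leib}
f\big(\iota(u_1\partial)^{a_1},\dots,\iota(u_D\partial)^{a_D}\big)=\sum_{0\leq r_1,\dots,r_D\leq D}\ \prod_{j=1}^D(\partial^{r_j}u_j)(\xi^{a_j})\cdot Q_{\mathbf a,\mathbf r}.
\end{equation}
Let $v_{\mathbf a}$ be the value of \eqref{e-leib} for $u_j=x^{(b_j)}$. Its coefficients have total degree at most $\sum_j(b_j+2)<p^s$, so they lie in $\OO'$. We now use \eqref{e-leib} with $u_j=x^{(h_j+b_j)}$, apply \eqref{e-pi2} to each factor, and sum over $\mathbf a$. This gives
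\begin{equation}\label{e-sum}
\pi\big(f(y_1,\dots,y_D)\big)=\sum_{\mathbf a\in T^D}v_{\mathbf a}\otimes\prod_{j=1}^D\prod_{i\in I_j}(\xi^{a_j})^{[i]}.
\end{equation}

The products over $j$ and $i$ in \eqref{e-sum} are linearly independent in $\OO''$. To see this, regard them as decomposable tensors with one factor for each $i\in I_1\cup\dots\cup I_D$. The forms $\xi^a$, $a\in T$, are pairwise non-proportional, and so are the $(\xi^a)^{[i]}$ for fixed $i$. Given $\mathbf a$, for each $j$ assign to the elements $a\in T\setminus\{a_j\}$ distinct indices $i\in I_j$; this is possible since $|I_j|\geq|T|$. On each tensor factor with $i\in I_j$, choose a linear functional that is non-zero on $(\xi^{a_j})^{[i]}$ and, if $i$ has been assigned to $a$, vanishes on $(\xi^a)^{[i]}$. The product of these functionals is non-zero on the tensor indexed by $\mathbf a$ and vanishes on all the others.

Finally, $v_{(1,\dots,1)}=\iota\big(f(x^{(b_1)}\partial,\dots,x^{(b_D)}\partial)\big)\ne0$ by the choice of the $b_j$. Hence \eqref{e-sum} is non-zero, as claimed.
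\end{proof}

\section{Simple Lie algebras}

We begin with the classification theorem of Block, Wilson, Strade, and Premet \cite{pre-str}, together with the structural facts that we use. For these facts see \cite[Ch.~4, 6]{str}, and also \cite{kuz-mul} for the Melikian algebras.

\begin{theorem}\label{t-class}
For $p>3$, every finite-dimensional simple Lie algebra $S$ over $k$ is of one of the following kinds.
\begin{itemize}
\item[\rm (a)] It is classical, of one of the types $A_r$, $B_r$, $C_r$, $D_r$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$.
\item[\rm (b)] It is of Cartan type. Then $S$ has a filtration invariant under all automorphisms, the last term of the derived series of $\gr S$ is some $\mathsf X(m;\nn)^{(2)}$ with its standard grading, and $\dim S\leq mp^{n_1+\dots+n_m}$.
\item[\rm (c)] We have $p=5$, and $S$ is a Melikian algebra of dimension $5^{n_1+n_2+1}$. Then $S$ is $\Z$-graded, the corresponding filtration is invariant under all automorphisms, and the components of degree divisible by $3$ form the algebra $\mathsf W(2;(n_1,n_2))$ with its standard degrees multiplied by $3$.
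\end{itemize}
\end{theorem}

\begin{proposition}\label{pr-simple}
Let $f$ be a multilinear Lie polynomial over $\F_p$ of degree $D$ that is not an identity of $\W$. Let a finite $p'$-group $A$ act on a finite-dimensional simple Lie algebra $S$ over $k$. If $f$ is an identity of $C_S(A)$, then $\dim S$ is $(p,D,|A|)$-bounded.
\end{proposition}

\begin{proof}
There are only finitely many possibilities for $f$ and $A$, so we can fix both. Form the direct sum of all the algebras $S$ in question, with their actions of $A$, taken up to isomorphism. Its fixed-point subalgebra satisfies the non-zero identity $f$. By Theorem~\ref{t-bz} and linearization, all these algebras satisfy a common non-zero multilinear identity. Let $D_1$ be its degree.

A classical algebra of type $A_r$, $B_r$, $C_r$, or $D_r$ contains a copy of the strictly upper triangular matrices of size $r$. Then $r\leq D_1$ by Lemma~\ref{l-tri}. This settles case (a) of Theorem~\ref{t-class}.

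In cases (b) and (c) the group $A$ acts on $\gr S$ by automorphisms preserving the grading. We have $C_{\gr S}(A)=\gr C_S(A)$ by Maschke's theorem, and multilinear identities pass to associated graded algebras. Hence $\gr S$ satisfies the identity of degree $D_1$, and $C_{\gr S}(A)$ satisfies $f$.

In case (b), the subalgebra $\mathsf X(m;\nn)^{(2)}$ of $\gr S$ is $A$-invariant. Its component of degree zero contains the strictly upper triangular matrices of size $\lfloor m/2\rfloor$, so $m\leq2D_1+1$ by Lemma~\ref{l-tri}. The $n_l$ are then bounded by Proposition~\ref{pr-height}. In case (c) we apply the same proposition to the $A$-invariant subalgebra $\mathsf W(2;(n_1,n_2))$ of $\gr S\cong S$. In both cases we obtain a bound for $\dim S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Let $w$ be the given probabilistic identity of $C_G(A)$. Let $f$ and $c$ be provided by Theorem~\ref{t-id} for $w$ and $C=C_G(A)$. The degree $D$ of $f$ is $(p,\ell)$-bounded. Let $u_1,\dots,u_D$ be left-normed commutators of weight $c$ in disjoint sets of variables. Their values in $D_p(G)$ lie in $\bigoplus_{i\geq c}G_i/G_{i+1}$. By Lemma~\ref{l-cover}, the polynomial
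$$
f\Big(\sum_{a\in A}u_1^a,\ \dots,\ \sum_{a\in A}u_D^a\Big)
$$
is therefore a multilinear $A$-identity of $D_p(G)$, and so it holds in $M$. Since $M=[M,M]$, the values of each $u_j$ span $M$. Since $p$ does not divide $|A|$, the map $y\mapsto\sum_ay^a$ sends $M$ onto $C_M(A)$. Hence $f$ is an identity of $C_M(A)$.

Let $S$ be a simple summand of $M$, and $A_S$ its stabilizer in $A$. The projection onto $S$ maps $C_M(A)$ onto $C_S(A_S)$: an element $y\in C_S(A_S)$ is the projection of the sum of its images under a transversal of $A_S$ in $A$. So $f$ is an identity of $C_S(A_S)$, and Proposition~\ref{pr-simple} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-iff}]
Clearly, (b) implies (c), and (c) implies (a) by Theorem~\ref{t-main}. Suppose that all the algebras in $\mathscr S$ have dimension at most $N$. For each $r$, let $\mathfrak m_r$ be the maximal ideal of $\F_p[\e_1,\dots,\e_r]/(\e_1^2,\dots,\e_r^2)$. Let $H_r=1+M_N(\mathfrak m_r)$, which is a finite $p$-group, and put $G=\prod_rH_r$.

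If $Y\in M_N(\mathfrak m_r)$, then $Y^N=\sum_{i<N}c_iY^i$ with $c_i\in\mathfrak m_r$, by the Cayley--Hamilton theorem. Since $c_i^p=0$, we obtain $Y^{Np}=0$. Thus $G$ has exponent dividing $p^t$ as soon as $p^t\geq Np$.

The $i$-th term of the Zassenhaus filtration of $H_r$ lies in $1+M_N(\mathfrak m_r^i)$. This gives a homomorphism $D_p(G)\to\mathfrak{gl}_N(\F_p)\otimes\mathfrak m_r$ whose image contains every $X\otimes\e_j$. Let $f$ be a multilinear identity of $D_p(G)$ of degree $r$. Evaluating it on elements $X_1\otimes\e_1,\dots,X_r\otimes\e_r$, we find that $f$ is an identity of $\mathfrak{gl}_N(\F_p)$, and hence of $\mathfrak{gl}_N(k)$. Every algebra in $\mathscr S$ embeds in $\mathfrak{gl}_N(k)$ by its adjoint representation. Thus (b) holds.
\end{proof}

\begin{remark}\label{r-engel}
In the solution of the restricted Burnside problem, the polynomial identity taken from the group is a linearized Engel identity. Such an identity does not by itself bound the dimension of a simple algebra: every $W(1;n)$ satisfies the linearized Engel identity of degree $p^2$.

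To check this, adjoin to $\OO(1;n)$ commuting variables $\e_1,\dots,\e_{p^2}$ with zero squares that are annihilated by $\partial$. Let $X=u\partial$, where $u=\sum\e_ju_j$ with $u_j\in\OO(1;n)$. We use Hochschild's formula
$$
(vY)^p=v^pY^p+(vY)^{p-1}(v)\,Y
$$
for a derivation $Y$. Since $u^p=0$, it gives $X^p=hX$, where $h=\partial(X^{p-2}(u))$ and $h^p=0$. From $[X,X^p]=0$ we get $uX(h)=0$, and then $X^2(h)=-\partial(u)X(h)$. So the ideal generated by $X(h)$ is $X$-invariant and is annihilated by $u$. Hence
$$
X^{p^2}=(hX)^p=(hX)^{p-1}(h)\,X=0.
$$
The coefficient of $\e_1\cdots\e_{p^2}$ in $(\ad X)^{p^2}=0$ is the required identity.

Consequently, for every non-trivial word $w$, and in particular for $w=x^{p^t}$ with arbitrarily large $t$, the identity in Theorem~\ref{t-id} is not a consequence of the linearized Engel identity of degree $p^2$.
\end{remark}

\begin{thebibliography}{99}

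\bibitem{abe} M. Ab\'ert, Group laws and free subgroups in topological groups, \textit{Bull. London Math. Soc.} \textbf{37} (2005), 525--534.

\bibitem{bah-zai} Yu. A. Bahturin and M. V. Zaicev, Identities of graded algebras, \textit{J.~Algebra} \textbf{205} (1998), 1--12.

\bibitem{cor-man} Y. de Cornulier and A. Mann, Some residually finite groups satisfying laws, in: \textit{Geometric group theory}, Trends Math., Birkh\"auser, Basel, 2007, 45--50.

\bibitem{anal} J. D. Dixon, M. P. F. du Sautoy, A. Mann, and D. Segal, \textit{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, Cambridge, 1999.

\bibitem{jon} G. A. Jones, Varieties and simple groups, \textit{J.~Austral. Math. Soc.} \textbf{17} (1974), 163--173.

\bibitem{khu-shu} E. I. Khukhro and P. Shumyatsky, On profinite groups with automorphisms whose fixed points have countable Engel sinks, arXiv preprint, June 2020.

\bibitem{khu-shu26} E. I. Khukhro and P. Shumyatsky, Profinite groups with coprime automorphisms whose orbits generate nilpotent subgroups, arXiv:2611.28807.

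\bibitem{kuz-mul} M. I. Kuznetsov and O. A. Mulyar, Automorphisms of exceptional simple Lie algebras, \textit{Comm. Algebra} \textbf{29} (2001), 3919--3934.

\bibitem{lar-shu16} M. Larsen and A. Shalev, A probabilistic Tits alternative and probabilistic identities, \textit{Algebra Number Theory} \textbf{10} (2016), 1359--1371.

\bibitem{lar-shu18} M. Larsen and A. Shalev, Words, Hausdorff dimension and randomly free groups, \textit{Math. Ann.} \textbf{371} (2018), 1409--1427.

\bibitem{lin} V. Linchenko, Identities of Lie algebras with actions of Hopf algebras, \textit{Comm. Algebra} \textbf{25} (1997), 3179--3187.

\bibitem{mac-shu} V. Machado and P. Shumyatsky, Profinite groups admitting automorphisms whose fixed points are Engel, arXiv:2612.00747.

\bibitem{pen-yan} D. Peng and J. Yang, Finite exponent for periodic profinite groups, arXiv:2612.17142.

\bibitem{pre-str} A. Premet and H. Strade, Simple Lie algebras of small characteristic VI. Completion of the classification, \textit{J.~Algebra} \textbf{320} (2008), 3559--3604.

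\bibitem{raz} Yu. P. Razmyslov, \textit{Identities of algebras and their representations}, Amer. Math. Soc., Providence, RI, 1994.

\bibitem{rib-zal} L. Ribes and P. Zalesskii, \textit{Profinite groups}, Springer, Berlin, 2010.

\bibitem{sha} A. Shalev, Lie methods in the theory of pro-$p$ groups, in: \textit{New horizons in pro-$p$ groups}, Birkh\"auser, Boston, 2000, 1--54.

\bibitem{str} H. Strade, \textit{Simple Lie algebras over fields of positive characteristic. I. Structure theory}, de Gruyter, Berlin, 2004.

\bibitem{vau} M. Vaughan-Lee, \textit{The restricted Burnside problem}, 2nd ed., Oxford Univ. Press, Oxford, 1993.

\bibitem{wall} G. E. Wall, Multilinear Lie relators for varieties of groups, \textit{J.~Algebra} \textbf{157} (1993), 341--393.

\bibitem{wi-ze} J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, \textit{J.~Pure Appl. Algebra} \textbf{81} (1992), 103--109.

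\bibitem{wil71} R. L. Wilson, Classification of generalized Witt algebras over algebraically closed fields, \textit{Trans. Amer. Math. Soc.} \textbf{153} (1971), 191--210.

\bibitem{wil75} R. L. Wilson, Automorphisms of graded Lie algebras of Cartan type, \textit{Comm. Algebra} \textbf{3} (1975), 591--613.

\bibitem{ze17} E. Zelmanov, Lie algebras and torsion groups with identity, \textit{J.~Comb. Algebra} \textbf{1} (2017), 289--340.

\end{thebibliography}
\end{document}
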